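\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corA}{Corollary}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\Mas}{\mu_{Mas}}

\title{On the Spectral Flow Formula for Hamiltonian Systems in Hilbert Spaces without Compactness or Unique Continuation}
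\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext[1]{{\bf Mathematics Subject Classification: Primary 58J30; Secondary 53D12, 34G10, 47A53}}

\begin{abstract}
\noindent
Waterstraat expressed the spectral flow of a path of linear Hamiltonian systems in a Hilbert space as the Maslov index of their unstable and stable spaces, under compactness and asymptotic hyperbolicity assumptions. We show that this formula holds whenever the spectral flow is defined. No compactness, no limits, no growth bounds and no continuity in the gap-metric are needed. We also admit unbounded operators as coefficients, subject to a local G{\aa}rding inequality, which covers elliptic and parabolic systems with measurable coefficients. Unique continuation can then fail. We prove that the formula is false in this case, and that it can always be restored by cutting the time axis at finitely many instants. Our argument yields an explicit homotopy, and so an index theorem for arbitrary compact parameter spaces.
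\end{abstract}

\section{Introduction}
We fix a real separable Hilbert space $E$ and a bounded operator $J$ on it with $J^T=-J$ and $J^2=-I_E$, so that $\omega(x,y)=\langle Jx,y\rangle$ is a symplectic form. This paper is about linear Hamiltonian systems
\begin{equation}\label{Ham}
\ell_\lambda u:=Ju'(t)+S_\lambda(t)u(t)=0,\quad t\in\R,
\end{equation}
with symmetric coefficients that depend on a parameter $\lambda$ in a compact metric space $X$. We call the square integrable solutions \emph{homoclinic}. They form the kernel of the operator $\A_\lambda$ that $\ell_\lambda$ induces in $L^2(\R,E)$. The unstable and stable spaces are
\begin{align*}
E^u_\lambda(t_0)&=\{u(t_0):\ \ell_\lambda u=0\text{ on }(-\infty,t_0],\ u\in L^2((-\infty,t_0),E)\},\\
E^s_\lambda(t_0)&=\{u(t_0):\ \ell_\lambda u=0\text{ on }[t_0,\infty),\ u\in L^2((t_0,\infty),E)\}.
\end{align*}
For $X=I:=[0,1]$, homoclinic solutions can be counted by a spectral flow or by a Maslov index, and one expects that
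\begin{equation}\label{formula}
\sfl(\A)=\Mas(E^u_\cdot(0),E^s_\cdot(0)).
\end{equation}
For asymptotically hyperbolic systems in $\R^{2n}$ this is due to Waterstraat \cite{W15} and Hu and Portaluri \cite{HP}, after work of Pejsachowicz on closed paths \cite{Pej}. Theorem A of \cite{W18} proves \eqref{formula} in infinite dimensions. There $S$ is a continuous family of bounded operators, $S_\lambda(t)$ is a compact perturbation of an autonomous hyperbolic system, and it converges to hyperbolic systems as $t\to\pm\infty$, uniformly in $\lambda$. Our aim is to determine how far \eqref{formula} really extends.

Several general theorems of this type are known. Nicolaescu treated Dirac operators \cite{N95,N97}. Boo{\ss}-Bavnbek and Furutani \cite{BF} and Boo{\ss}-Bavnbek and Zhu \cite{BZ05,BZ18} treated selfadjoint extensions of symmetric operators and elliptic boundary value problems; see also \cite{LS}. In particular, if the $S_\lambda(t)$ are uniformly bounded on $E$ and continuous in $\lambda$ uniformly in $t$, then \eqref{formula} for Fredholm operators $\A_\lambda$ can be derived from \cite{BZ05} by cutting at $t=0$. We do not claim that case as new. Prokhorova \cite{Pro} obtained a family index theorem for abstract selfadjoint extensions. Very recently, Hu, Portaluri and Wu \cite{HPW} allowed varying minimal domains with finite dimensional boundary spaces, and obtained an analogue of \eqref{formula} for Sturm--Liouville systems without asymptotic hyperbolicity. All these formulas concern gap-continuous families. They also require that the solutions with vanishing boundary data are trivial, or form spaces of constant dimension. We need neither assumption.

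To include unbounded coefficients, let $V\subset E$ be a densely and continuously embedded Hilbert space with $JV=V$, and let $V\subset E\subset V'$ be the associated triple. The $S_\lambda(t)$ are bounded symmetric operators $V\to V'$. The setting of \cite{W18} has $V=E$. Our assumptions are as follows.
\begin{enumerate}
\item[(H1)] Each $S_\lambda$ is weakly measurable and bounded on bounded intervals, and for every $T>0$ we have $\sup_{|t|\le T}\|S_\lambda(t)-S_{\lambda_*}(t)\|\to0$ as $\lambda\to\lambda_*$.
\item[(H2)] For every $\lambda$ and $T>0$ there is $c>0$ such that
\[\|u\|_{L^2(\R,V)}\le c\,(\|\ell_\lambda u\|_{L^2(\R,V')}+\|u\|_{L^2(\R,E)}),\quad u\in C_c^\infty((-T,T),V).\]
\item[(H3)] Each $\A_\lambda$ is Fredholm, and there are $c,T>0$ such that $\|u\|\le c\|\A_\lambda u\|$ for all $\lambda\in X$ and all $u\in\D(\A_\lambda)$ that vanish on $[-T,T]$.
\end{enumerate}
The G{\aa}rding inequality (H2) is void for $V=E$. As (H1) is local in $t$, the family $\A$ need not be gap-continuous; varying the frequency of a periodic coefficient already destroys that property. We say that the spectral flow is \emph{defined} if Phillips' formula \cite{Ph} applies, that is, if locally in $\lambda$ some interval $[-\varepsilon,\varepsilon]$ has endpoints outside the spectrum and a spectral projection of constant finite rank.

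For $V\ne E$ a homoclinic solution may vanish at $t=0$ without being trivial. We therefore cut the line at a finite set $\tau=\{t_1<\dots<t_m\}$. Put $u_\pm=(u(t_1\pm),\dots,u(t_m\pm))\in E^m$ and
\[L_\lambda(\tau)=\{(u_-,u_+):\ u\in L^2(\R,E),\ \ell_\lambda u=0\text{ on }\R\setminus\tau\}\subset E^m\times E^m.\]
Thus $L_\lambda(\{0\})=E^u_\lambda(0)\times E^s_\lambda(0)$. We write $\Delta$ for the diagonal in $E^m\times E^m$. The set $\tau$ is called \emph{detecting} if, for every $\lambda$, no non-trivial homoclinic solution vanishes at all points of $\tau$. Our main result is the following.

\begin{theoremA}
Let $X=I$ and assume (H1) and (H2). Then the operators $\A_\lambda$ are selfadjoint, and their spectral flow is defined if and only if (H3) holds. In this case detecting sets exist. For each detecting set $\tau$, the spaces $L_\lambda(\tau)$ are a continuous path of Lagrangians that form Fredholm pairs with $\Delta$, and
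\[\sfl(\A)=\Mas(L_\cdot(\tau),\Delta).\]
In particular, if no non-trivial homoclinic solution vanishes at $t=0$, then $(E^u_\lambda(0),E^s_\lambda(0))$ is a continuous path of Fredholm pairs of Lagrangians and \eqref{formula} holds.
\end{theoremA}
\noindent
The endpoints of $\A$ need not be invertible. For bounded operators as coefficients, no hypothesis on the system is left.

\begin{corA}
Let $S$ be any continuous map from $I\times\R$ to the bounded selfadjoint operators on $E$. Then \eqref{formula} holds whenever the spectral flow of $\A$ is defined. In particular, it holds whenever $\A$ is a gap-continuous path of Fredholm operators.
\end{corA}
\noindent
This contains Theorem A of \cite{W18}. One might hope that a single cut suffices for unbounded coefficients as well. We disprove this in the appendix, where we also show that neither (H2) nor the uniform estimate in (H3) can be deleted. We do not claim that (H2) is necessary for each individual system.

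The proof rests on an abstract result. Let $\A$ be a strongly resolvent continuous family of selfadjoint operators in a Hilbert space $H$ which satisfies the above condition on the spectral projections. Given bounded operators $B_\lambda:F\to H$ and $C_\lambda=C_\lambda^T:F\to F$, we consider
\begin{equation}\label{M}
M_\lambda=\{(B^T_\lambda v+C_\lambda y,\,y):\ v\in\D(\A_\lambda),\ y\in F,\ \A_\lambda v=B_\lambda y\}\subset F\oplus F.
\end{equation}
We call $(B,C)$ a \emph{probe} if it satisfies a continuity condition and $B_\lambda^T$ is injective on $\ker\A_\lambda$ (see Section \ref{sec-B}).

\begin{theoremB}
For every probe, $M$ is a continuous family of Lagrangians that form Fredholm pairs with $F\oplus0$. Its stable homotopy class does not depend on the probe, and for $X=I$ its Maslov index is $\sfl(\A)$.
\end{theoremB}
\noindent
We denote this class by $\ind(\A)$. For gap-continuous families it is the class of the graphs of the $\A_\lambda$. If $\A$ is invertible on a closed set $Y\subset X$, it is an element of $KO^1(X,Y)$.

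\begin{theoremC}
If (H1)--(H3) hold, then $\ind(\A)=[L(\tau)]\in KO^1(X,Y)$ for every detecting set $\tau$.
\end{theoremC}
\noindent
This is a selfadjoint and infinite dimensional counterpart of the index theorem in $KO(X,Y)$ of Skiba, Strzelecki and Waterstraat \cite{SSW} for systems in $\R^d$ with exponential dichotomies.

Some ideas below are borrowed. The relation \eqref{M} is the inverse of $B^T\A^{-1}B+C$, so Theorem B is a form of the Birman--Schwinger principle, and this operator plays the role of Krein's $Q$-function. Deformations of Lagrangian relations are used in \cite{N97,Pro}. The spectral flow beyond the gap-topology goes back to Wahl \cite{Wahl}. An interior cut appears in \cite{HPW}, and cutting several times resembles Morse's broken geodesics.

Section \ref{sec-prel} collects the preliminaries. We then prove Theorems B, C and A in this order, and the appendix contains examples and counterexamples. All Hilbert spaces are real and separable, and we complexify without changing notation when a non-real number occurs. Adjoints of real operators are denoted by $B^T$. The bracket $\langle\cdot,\cdot\rangle$ stands for scalar products and for the duality of $V'$ and $V$.

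\section{Preliminaries: Maslov Index and Spectral Flow}\label{sec-prel}

\subsection{The Maslov Index}
We follow \cite{Fur} and use the conventions of \cite{W18}. A closed subspace $L\subset E$ is \emph{Lagrangian} if $L^\perp=JL$. Equivalently, $L$ is maximal among the subspaces on which $\omega$ vanishes. The distance of two closed subspaces is $\|P_L-P_{L'}\|$, where $P_L$ is the orthogonal projection onto $L$. A pair $(L,L_0)$ is \emph{Fredholm} if $L\cap L_0$ has finite dimension and $L+L_0$ has finite codimension. For a Lagrangian $L_0$, we write $\FL_{L_0}(E)$ for the space of Lagrangians $L$ with this property.

If we regard $J$ as multiplication by $i$, the Souriau map $-(I_E-2P_L)(I_E-2P_{L_0})$ of $L\in\FL_{L_0}(E)$ is unitary. The point $-1$ lies outside its essential spectrum and has multiplicity $\dim(L\cap L_0)$. Given a path $L$ in $\FL_{L_0}(E)$, choose $0=\lambda_0<\dots<\lambda_N=1$ and $\varepsilon_j\in(0,\pi)$ as follows: on $[\lambda_{j-1},\lambda_j]$ the arc $\{-e^{i\theta}:|\theta|\le\varepsilon_j\}$ contains no essential spectrum, and its endpoints are not in the spectrum. Let $k_j(\lambda)$ count the eigenvalues $-e^{i\theta}$ with $0\le\theta\le\varepsilon_j$. Then
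\begin{equation}\label{mas}
\Mas(L,L_0)=\sum_{j=1}^N(k_j(\lambda_j)-k_j(\lambda_{j-1})).
\end{equation}
This integer is independent of the choices, additive under concatenation, and invariant under homotopies with fixed endpoints \cite{Fur}. For $\lambda$ near $\lambda_*$, a small arc contains exactly $\dim(L_{\lambda_*}\cap L_0)$ eigenvalues. This has two consequences.
\begin{enumerate}
\item[(M1)] If $\dim(L_\lambda\cap L_0)$ is constant, then $\Mas(L,L_0)=0$. Hence $\Mas$ is invariant under homotopies which keep this dimension constant at each endpoint.
\item[(M2)] If $L_\lambda\cap L_0=\{0\}$ for $\lambda\ne\lambda_*$, then $|\Mas(L,L_0)|\le\dim(L_{\lambda_*}\cap L_0)$.
\end{enumerate}
We equip $E\times E$, and likewise $E^m\times E^m$, with the complex structure $J\times(-J)$. The Maslov index of a path of Fredholm pairs is by definition $\Mas(L^1,L^2)=\Mas(L^1\times L^2,\Delta)$.

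For a Hilbert space $F$ we equip $F\oplus F$ with $\hat J(x,y)=(-y,x)$ and put $\FL(F)=\FL_{F\oplus0}(F\oplus F)$. Let $M:X\to\FL(F)$ be continuous and transversal to $F\oplus0$ over a closed set $Y$. We add the constant summand $0\oplus l^2$ to $M$ and identify $F\oplus l^2$ isometrically with $l^2$. The homotopy class of the resulting map $X\to\FL(l^2)$, through maps that are transversal over $Y$, is denoted by $[M]$. The identification does not matter, because the orthogonal group of $l^2$ is connected \cite{Kui}. Adding a further summand $0\oplus F^1$ does not change $[M]$. As $\FL(l^2)$ is a classifying space for $KO^1$ (see \cite{N97}), we write $KO^1(X,Y)$ for the set of these classes. We use this fact only as a name.

\subsection{Fredholm Families and the Spectral Flow}
A family $\A=\{\A_\lambda\}_{\lambda\in X}$ of selfadjoint operators in $H$ is \emph{strongly continuous} if $h(\A_\lambda)$ is strongly continuous in $\lambda$ for all $h\in C_0(\R)$. It is a \emph{Fredholm family} if, in addition, every point of $X$ has a neighbourhood on which, for some $\varepsilon>0$,
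\begin{equation}\label{adm}
\pm\varepsilon\notin\sigma(\A_\lambda)\quad\text{and}\quad\rk\chi_{[-\varepsilon,\varepsilon]}(\A_\lambda)\text{ is finite and constant.}
\end{equation}
Gap-continuous families of selfadjoint Fredholm operators are Fredholm families \cite{BLP}.

\begin{lemma}\label{lem-PS}
For a strongly continuous family the following are equivalent.
\begin{enumerate}
\item[(a)] $\A$ is a Fredholm family.
\item[(b)] If $\lambda_n\to\lambda_*$, $\|u_n\|=1$ and $\A_{\lambda_n}u_n\to0$, then $(u_n)$ has a convergent subsequence.
\item[(c)] For every $\lambda_*$ and every sufficiently small $\varepsilon>0$ there is a neighbourhood of $\lambda_*$ on which $\A_\lambda$ has no spectrum in $\{\varepsilon\le|x|\le2\varepsilon\}$, and on which $P_\lambda=\chi_{[-\varepsilon,\varepsilon]}(\A_\lambda)$ is norm-continuous and of constant finite rank.
\end{enumerate}
Moreover, every limit in (b) belongs to $\ker\A_{\lambda_*}$.
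\end{lemma}

\begin{proof}
For $h_0(x)=(1+x^2)^{-1}$ we have
\begin{equation}\label{h0}
\|u-h_0(\A_\lambda)u\|\le\|\A_\lambda u\|.
\end{equation}
So a limit $u$ in (b) satisfies $u=h_0(\A_{\lambda_*})u$, which gives the last assertion.

Assume \eqref{adm} near $\lambda_*$, and let $P_\lambda$ be the spectral projection, of rank $d$. Choose $h\in C_0(\R)$ with $0\le h\le\chi_{[-\varepsilon,\varepsilon]}$ and $h(\A_{\lambda_*})=P_{\lambda_*}$. Then $\tr(P_\lambda P_{\lambda_*})\ge\tr(h(\A_\lambda)P_{\lambda_*})\to d$. The squared Hilbert--Schmidt norm of $P_\lambda-P_{\lambda_*}$ is $2d-2\tr(P_\lambda P_{\lambda_*})$, so $P_\lambda\to P_{\lambda_*}$ in norm. As $\|u_n-P_{\lambda_n}u_n\|\le\varepsilon^{-1}\|\A_{\lambda_n}u_n\|$, we see that (a) implies (b).

Assume (b). Then $N=\ker\A_{\lambda_*}$ has finite dimension $d$. There is $\varepsilon_0>0$ such that $\|\A_\lambda u\|>2\varepsilon_0$ for all $\lambda$ near $\lambda_*$ and all unit vectors $u\in\D(\A_\lambda)\cap N^\perp$. Otherwise (b) would produce a unit vector in $N\cap N^\perp$. Hence $\rk\chi_{[-2\varepsilon_0,2\varepsilon_0]}(\A_\lambda)\le d$. Let $\varepsilon<\varepsilon_0$ and let $h\in C_0(\R)$ be supported in $(-\varepsilon,\varepsilon)$ with $h(0)=1$. Then $h(\A_\lambda)$ is injective on $N$ for $\lambda$ near $\lambda_*$, and so $\rk\chi_{(-\varepsilon,\varepsilon)}(\A_\lambda)\ge d$. This gives the spectral gap in (c) and the constancy of the rank. Norm-continuity follows from the previous paragraph. Finally, (c) clearly implies (a).
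\end{proof}
\noindent
For a Fredholm family on $X=I$, choose a partition and $\varepsilon_j>0$ such that \eqref{adm} holds with $\varepsilon_j$ on $[\lambda_{j-1},\lambda_j]$. The spectral flow is
\begin{equation}\label{sfl}
\sfl(\A)=\sum_{j=1}^N\left(\rk\chi_{[0,\varepsilon_j]}(\A_{\lambda_j})-\rk\chi_{[0,\varepsilon_j]}(\A_{\lambda_{j-1}})\right).
\end{equation}
It does not depend on the choices. Indeed, suppose \eqref{adm} holds for both $\varepsilon<\varepsilon'$ on an interval. The ranks of $\chi_{(\varepsilon,\varepsilon')}(\A_\lambda)$ and $\chi_{(-\varepsilon',-\varepsilon)}(\A_\lambda)$ are lower semicontinuous and have a constant sum, so both are constant.

\section{Theorem B}\label{sec-B}

\subsection{Setting and Statement of the Theorem}
Let $\A$ be a Fredholm family in $H$, and let $Y\subset X$ be a closed, possibly empty, set on which it is invertible. A \emph{probe} consists of a Hilbert space $F$ and norm-continuous families of bounded operators $B_\lambda:F\to H$ and $C_\lambda=C^T_\lambda:F\to F$ such that
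\begin{enumerate}
\item[(P1)] $h(\A_\lambda)B_\lambda$ is norm-continuous in $\lambda$ for every $h\in C_0(\R)$,
\item[(P2)] $\ker\A_\lambda\cap\ker B^T_\lambda=\{0\}$ for every $\lambda$.
\end{enumerate}

\begin{theoremB}
Probes exist. For each probe, the spaces \eqref{M} have the following properties.
\begin{enumerate}
\item[(i)] $M:X\to\FL(F)$ is continuous, and $\dim(M_\lambda\cap(F\oplus0))=\dim\ker\A_\lambda$.
\item[(ii)] The class $\ind(\A):=[M]\in KO^1(X,Y)$ does not depend on the probe.
\item[(iii)] If $X=I$, then $\Mas(M,F\oplus0)=\sfl(\A)$.
\end{enumerate}
\end{theoremB}
\noindent
If $\A$ is gap-continuous, then $F=H$, $B=I_H$, $C=0$ is a probe, and $M_\lambda$ is the graph of $\A_\lambda$.

\subsection{Proof of Theorem B}

\subsubsection*{Step 1: Continuity of $M$}
We work on a neighbourhood as in Lemma \ref{lem-PS}(c) and drop $\lambda$ from the notation. Let $k\in C_0(\R)$ vanish on $[-\varepsilon,\varepsilon]$ and equal $1/x$ for $|x|\ge2\varepsilon$. The bounded operators
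\[a=\A P,\qquad b=PB,\qquad q=C+B^Tk(\A)B\]
are norm-continuous in $\lambda$. For $q$ this follows from (P1). For $a$ we use that $a=h(\A)P$ for a fixed $h\in C_0(\R)$, and that $P$ is norm-continuous of finite rank. The equation $\A v=By$ says that $v=p+k(\A)By$ with $p\in\im P$ and $ap=by$. Therefore
\[M=\{(b^Tp+qy,\,y):\ p\in\im P,\ y\in F,\ ap=by\}.\]
For two elements of $M$ the expression $\langle x,\tilde y\rangle=\langle p,a\tilde p\rangle+\langle qy,\tilde y\rangle$ is symmetric, so $M$ is isotropic. On the complexification of any isotropic subspace of $F\oplus F$, the map $(x,y)\mapsto x+iy$ is isometric. We show that it maps $M^\C$ onto $F^\C$.

Put $r=(q+i)^{-1}$ and $D=a+brb^T+I_H-P$. For $p\in\im P$ we have $|\IM\langle Dp,p\rangle|=\|rb^Tp\|^2$. So $Dp=0$ forces $b^Tp=0$ and $ap=0$, and then $p=0$ by (P2). As $\im P$ is finite dimensional and reduces $D$, the operator $D$ is invertible. For $f\in F^\C$ the equations $ap=by$ and $b^Tp+(q+i)y=f$ are solved by
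\[p=D^{-1}brf,\qquad y=Gf:=(r-rb^TD^{-1}br)f.\]
Hence $Uf=(f-iGf,Gf)$ is an isometry of $F^\C$ onto $M^\C$. It follows that $M$ is closed and maximal isotropic, so it is Lagrangian. The projection $UU^*$ onto $M^\C$ is norm-continuous in $\lambda$.

Finally, $M\cap(F\oplus0)=B^T(\ker\A)\oplus0$ has dimension $\dim\ker\A$ by (P2). The sum $M+(F\oplus0)$ contains $F\oplus\ker b$, which has finite codimension. This proves (i).

\subsubsection*{Step 2: Changing the Probe}
Let $(F^0,B^0,C^0)$ and $(F^1,B^1,C^1)$ be probes with associated families $M^0$ and $M^1$. On $F^0\oplus F^1$ we set, for $s\in[0,1]$,
\[B^s(y^0,y^1)=(1-s)B^0y^0+sB^1y^1,\qquad C^s=(1-s)C^0\oplus sC^1.\]
This is a probe for $\A$, regarded as a family on $X\times[0,1]$. By Step 1 it gives a homotopy in $\FL(F^0\oplus F^1)$ from $M^0\oplus(0\oplus F^1)$ to $(0\oplus F^0)\oplus M^1$. Along this homotopy, the intersection with $(F^0\oplus F^1)\oplus0$ has dimension $\dim\ker\A_\lambda$ for all $s$. This shows (ii). On the constant summands the Souriau map is the identity. So for $X=I$ it follows from (M1) that $M^0$ and $M^1$ have the same Maslov index.

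\subsubsection*{Step 3: A Particular Probe}
Cover $X$ by finitely many neighbourhoods as in Lemma \ref{lem-PS}(c), and let $\delta>0$ be smaller than all the corresponding $\varepsilon$. Put $\kappa(x)=\max\{0,1-|x|/\delta\}$. For continuous $h$, the family $(h\kappa)(\A_\lambda)=(h\kappa)(\A_\lambda)P_\lambda$ is norm-continuous on each of these neighbourhoods. Thus $F=H$, $B_\lambda=\kappa(\A_\lambda)$, $C=0$ is a probe.

The space $M_\lambda$ splits along the spectral decomposition of $\A_\lambda$. On the spectral subspace $H'$ of $\{|x|\ge\delta\}$ it is $0\oplus H'$, and there the Souriau map is the identity. An eigenvector $e$ with eigenvalue $x\in(-\delta,\delta)$ contributes the line through $(\kappa(x)^2e,xe)$. This is the line through $\exp(\theta(x)\hat J)(e,0)$, where $\theta(x)=\arctan(x/\kappa(x)^2)$. So it contributes the eigenvalue $-e^{2i\theta(x)}$ to the Souriau map. Now $\theta$ is an odd increasing homeomorphism of $(-\delta,\delta)$ onto $(-\frac\pi2,\frac\pi2)$. If we take $\varepsilon_j<\delta$ in \eqref{sfl} and $2\theta(\varepsilon_j)$ in \eqref{mas}, the two sums agree term by term. Together with Step 2, this proves (iii).\qed

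\section{Theorem C}

\subsection{Setting and Statement of the Theorem}
By the closed graph theorem $J$ is bounded on $V$, and so it extends to $V'$. For an interval $\mathcal I$ we put
\[Z(\mathcal I)=L^2(\mathcal I,V)\cap H^1(\mathcal I,V'),\qquad Z=Z(\R).\]
This space embeds continuously into the bounded continuous $E$-valued functions on $\overline{\mathcal I}$, and $\langle u,v\rangle'=\langle u',v\rangle+\langle v',u\rangle$ for its elements \cite[Ch.~1]{LM}. For a finite set $\tau$, let $Z_\tau$ consist of the functions that lie in $Z(\mathcal I)$ for every bounded interval $\mathcal I\subset\R\setminus\tau$. On $Z_\tau$ we apply $\ell_\lambda$ separately on each component of $\R\setminus\tau$. Solutions of \eqref{Ham} on any interval are understood to be of class $Z$ on its bounded subintervals. With $H=L^2(\R,E)$ we define
\[\D(\A_\lambda)=\{u\in H\cap Z_\emptyset:\ \ell_\lambda u\in H\},\qquad \A_\lambda u=\ell_\lambda u.\]
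If $V=E$ and $S_\lambda$ is bounded, this domain is $H^1(\R,E)$.

Let $\tau=\{t_1,\dots,t_m\}$ and $F=E^m$. The map
\[\Phi:F\times F\to F\oplus F,\qquad\Phi(x,y)=\tfrac1{\sqrt2}(x+y,\,J(y-x)),\]
is orthogonal, intertwines $J\times(-J)$ with $\hat J$, and sends $\Delta$ to $F\oplus0$. So it preserves Maslov indices, and we set $[L(\tau)]=[\Phi L(\tau)]$. For $u\in Z_\tau$ we write $(\Gamma_0u,\Gamma_1u)=\Phi(u_-,u_+)$. Note that $\Gamma_1u=0$ if and only if $u\in Z_\emptyset$. If $u,v\in Z_\tau$ and one of them has compact support, then integrating $\langle Ju,v\rangle'$ gives
\begin{equation}\label{Green}
\int_\R\big(\langle\ell_\lambda u,v\rangle-\langle\ell_\lambda v,u\rangle\big)\,dt=\langle Ju_-,v_-\rangle-\langle Ju_+,v_+\rangle=\langle\Gamma_0u,\Gamma_1v\rangle-\langle\Gamma_1u,\Gamma_0v\rangle.
\end{equation}

\begin{theoremC}
Assume (H1) and (H2). Then $\A$ is a strongly continuous family of selfadjoint operators, and it is a Fredholm family if and only if (H3) holds. In this case detecting sets exist. For each detecting set $\tau$, $\Phi L(\tau)$ is the family \eqref{M} of a probe. In particular, $L(\tau):X\to\FL_\Delta(E^m\times E^m)$ is continuous, and if $\A$ is invertible on the closed set $Y$, then
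\[\ind(\A)=[L(\tau)]\in KO^1(X,Y).\]
\end{theoremC}

\subsection{Proof of Theorem C}
We fix $\phi\in C_c^\infty((-1,1))$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]$, and put $\phi_n(t)=\phi(t/n)$. Let $\Lambda:V\to V'$ be the Riesz isomorphism. By mollification in $t$, (H2) extends to all $u\in Z$ with compact support in $(-T,T)$.

\subsubsection*{Step 1: A Truncated Problem}
For $n\in\mathbb N$ and $z\in\C\setminus\R$ we consider
\[\mathcal T^n_\lambda(z)=J\frac{d}{dt}+\chi_{\{|t|\le n+1\}}S_\lambda-z-i\sgn(\IM z)\,\chi_{\{|t|>n\}}\Lambda:\ Z\to L^2(\R,V').\]
It coincides with $\ell_\lambda-z$ on $(-n,n)$, and it is norm-continuous in $\lambda$ by (H1).

\begin{lemma}\label{lem-trunc}
$\mathcal T^n_\lambda(z)$ is invertible. Its inverse $R^n_\lambda(z)$ is norm-continuous in $\lambda$, and $\|R^n_\lambda(z)f\|_H\le|\IM z|^{-1}\|f\|_H$ for $f\in H$.
\end{lemma}

\begin{proof}
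Let $u\in Z$ and $f=\mathcal T^n_\lambda(z)u$. Pairing with $u$ and taking imaginary parts gives
\begin{equation}\label{diss}
|\IM z|\,\|u\|_H^2+\int_{|t|>n}\|u\|_V^2\,dt=\Big|\IM\int_\R\langle f,u\rangle\,dt\Big|\le\|f\|_{L^2(\R,V')}\|u\|_{L^2(\R,V)}.
\end{equation}
The equality in \eqref{diss} yields the estimate in $H$. Let $\psi\in C_c^\infty((-n-1,n+1))$ equal $1$ on $[-n,n]$. Then
\[\ell_\lambda(\psi u)=\psi f+z\psi u+\psi'Ju+i\sgn(\IM z)\,\chi_{\{|t|>n\}}\psi\Lambda u.\]
We apply (H2) to $\psi u$ and use \eqref{diss} for the last three terms and for $(1-\psi)u$. This gives
\[\|u\|_{L^2(\R,V)}\le c\left(\|f\|_{L^2(\R,V')}+\|f\|_{L^2(\R,V')}^{1/2}\|u\|_{L^2(\R,V)}^{1/2}\right).\]
So $\|u\|_{L^2(\R,V)}$ is bounded by a multiple of $\|f\|_{L^2(\R,V')}$. By the equation, the same holds for $\|u\|_Z$. Thus $\mathcal T^n_\lambda(z)$ is injective with closed range.

If $v\in L^2(\R,V)$ annihilates the range, then $\mathcal T^n_\lambda(\bar z)v=0$ in the sense of distributions. This equation shows that $v'\in L^2(\R,V')$. So $v\in Z$, and $v=0$ by the injectivity for $\bar z$. Hence $\mathcal T^n_\lambda(z)$ is invertible. The continuity of the inverse follows from that of $\mathcal T^n_\lambda(z)$.
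\end{proof}

\subsubsection*{Step 2: Selfadjointness and Continuity}

\begin{lemma}\label{lem-sa}
Each $\A_\lambda$ is selfadjoint. For $h\in C_0(\R)$ and $T>0$, the family $h(\A_\lambda)\chi_{[-T,T]}$ is norm-continuous. In particular, $\A$ is strongly continuous.
\end{lemma}

\begin{proof}
For $u\in\D(\A_\lambda)$ we have $\A_\lambda(\phi_nu)=\phi_n\A_\lambda u+\phi_n'Ju$. So $\phi_nu\to u$ in the graph norm, and $\A_\lambda$ is symmetric by \eqref{Green}. By (H2), $\|\phi_nu\|_Z$ is bounded by a multiple of the graph norm of $u$ for each fixed $n$. Hence $\A_\lambda$ is closed.

Put $\chi=\chi_{[-T,T]}$. For $n\ge2T$ and $z\notin\R$ we have on $H$
\[(\A_\lambda-z)\,\phi_nR^n_\lambda(z)\chi=\chi+\phi_n'JR^n_\lambda(z)\chi.\]
By Lemma \ref{lem-trunc}, the last term has norm $O(1/n)$, uniformly in $\lambda$. As $T$ is arbitrary, $\A_\lambda-z$ has dense range. The range is also closed, since $\A_\lambda$ is closed and symmetric. So $\A_\lambda\pm i$ are onto, which implies that $\A_\lambda$ is densely defined and selfadjoint.

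The same identity shows that $(\A_\lambda-z)^{-1}\chi$ is the uniform limit of the norm-continuous families $\phi_nR^n_\lambda(z)\chi$. The functions $(x-z)^{-1}$, $z\notin\R$, span a dense subspace of $C_0(\R)$. This gives the assertion for all $h$.
\end{proof}

\subsubsection*{Step 3: The Fredholm Property}

\begin{lemma}\label{lem-H3}
$\A$ is a Fredholm family if and only if (H3) holds.
\end{lemma}

\begin{proof}
Let $\A$ be a Fredholm family, so that each $\A_\lambda$ is Fredholm. If the estimate in (H3) failed, there would be unit vectors $u_n$ vanishing on $[-n,n]$ and a convergent sequence $\lambda_n$ with $\A_{\lambda_n}u_n\to0$. This contradicts Lemma \ref{lem-PS}(b).

Conversely, assume (H3), and let $\lambda_n\to\lambda_*$ and $u_n$ be as in Lemma \ref{lem-PS}(b). For $k\ge2T$ we apply the estimate to $(1-\phi_k)u_n$ and get
\begin{equation}\label{tail}
\limsup_{n\to\infty}\|(1-\phi_k)u_n\|\le c\,\|\phi'\|_\infty/k.
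\end{equation}
Together with Lemma \ref{lem-sa}, this gives $(h_0(\A_{\lambda_n})-h_0(\A_{\lambda_*}))u_n\to0$. By \eqref{h0} it follows that $(I_H-h_0(\A_{\lambda_*}))u_n\to0$. The bounded operator $I_H-h_0(\A_{\lambda_*})$ is Fredholm because $\A_{\lambda_*}$ is. Hence $(u_n)$ has a convergent subsequence.
\end{proof}

\subsubsection*{Step 4: From $L(\tau)$ to a Probe}
Let $\tau=\{t_1,\dots,t_m\}$ be any finite set, and fix $n$ with $\tau\subset(-\frac n2,\frac n2)$. We first construct functions with prescribed jumps. Regard $\Lambda$ as a positive selfadjoint operator in $E$. By the spectral theorem, $x\mapsto e^{-t\Lambda}x$ is bounded from $E$ to $Z((0,\infty))$. For $y=(y_1,\dots,y_m)\in F$ we put
\[w^0(t)=-\sqrt2\sum_{j:\,t_j<t}e^{-(t-t_j)\Lambda}Jy_j,\]
so that $\Gamma_1w^0=y$. Let $g\in L^2(\R,V')$ be the result of applying $\mathcal T^n_\lambda(i)$ to $w^0$ on each component of $\R\setminus\tau$, and put $w=w^0-R^n_\lambda(i)g$. Then $\Gamma_1w=y$, and $\ell_\lambda w=iw$ on $(-n,n)\setminus\tau$. We define
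\[W_\lambda y=\phi_n\RE w,\qquad B_\lambda y=\ell_\lambda W_\lambda y=\phi_n'J\RE w-\phi_n\IM w.\]
Then $\Gamma_1W_\lambda y=y$, and $B_\lambda y$ takes values in $E$ and not just in $V'$. By (H1) and Lemma \ref{lem-trunc}, the operators $W_\lambda,B_\lambda:F\to H$ and $\Gamma_0W_\lambda:F\to F$ are bounded and norm-continuous in $\lambda$. So is
\[C_\lambda=\Gamma_0W_\lambda-W_\lambda^TB_\lambda.\]
Applying \eqref{Green} to $W_\lambda y$ and $W_\lambda\tilde y$ shows that $C_\lambda$ is symmetric. Applying it to $v\in\D(\A_\lambda)$ and $W_\lambda y$ gives
\begin{equation}\label{trace}
\Gamma_0v=W^T_\lambda\A_\lambda v-B_\lambda^Tv,\quad v\in\D(\A_\lambda).
\end{equation}

Every $u\in H\cap Z_\tau$ can be written as $u=W_\lambda y-v$ with $y=\Gamma_1u$ and $v\in H\cap Z_\emptyset$. We have $\ell_\lambda u=0$ if and only if $v\in\D(\A_\lambda)$ and $\A_\lambda v=B_\lambda y$. In this case \eqref{trace} yields
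\[\Gamma_0u=\Gamma_0W_\lambda y-W_\lambda^TB_\lambda y+B_\lambda^Tv=B_\lambda^Tv+C_\lambda y.\]
Thus $\Phi L_\lambda(\tau)$ is exactly the space \eqref{M}. As $B_\lambda=\chi_{[-n,n]}B_\lambda$, condition (P1) follows from Lemma \ref{lem-sa}. Moreover, by \eqref{trace},
\begin{equation}\label{eval}
B_\lambda^Tv=-\sqrt2\,(v(t_1),\dots,v(t_m)),\quad v\in\ker\A_\lambda.
\end{equation}
So (P2) holds precisely when $\tau$ is detecting.

\subsubsection*{Step 5: Existence of Detecting Sets}
Assume (H3). By Lemma \ref{lem-PS}, the set $\mathcal K=\{(\lambda,v):v\in\ker\A_\lambda,\ \|v\|=1\}$ is compact in $X\times H$. For each $t\in\R$, formula \eqref{eval} with $\tau=\{t\}$ shows that $(\lambda,v)\mapsto v(t)$ is continuous on $\mathcal K$. The open sets $\{(\lambda,v)\in\mathcal K:v(t)\ne0\}$, $t\in\R$, cover $\mathcal K$. A finite subcover provides a detecting set. The remaining assertions of Theorem C now follow from Theorem B.\qed

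\section{Theorem A}

\subsection{Proof of Theorem A and its Corollary}
The selfadjointness of $\A_\lambda$, the equivalence with (H3), the existence of detecting sets and the continuity of $L(\tau)$ are contained in Theorem C. As $\Phi L(\tau)$ comes from a probe, Theorem B(iii) gives
\[\Mas(L(\tau),\Delta)=\Mas(\Phi L(\tau),F\oplus0)=\sfl(\A).\]
Now let $\{0\}$ be detecting. The product $L_\lambda(\{0\})=E^u_\lambda(0)\times E^s_\lambda(0)$ is Lagrangian and continuous in $\lambda$, and so are its two factors. Its intersection with $\Delta$ is isomorphic to $E^u_\lambda(0)\cap E^s_\lambda(0)$. Its sum with $\Delta$ is $\{(x,y):x-y\in E^u_\lambda(0)+E^s_\lambda(0)\}$. Hence the two factors are a Fredholm pair, and \eqref{formula} follows from the definition of the Maslov index for pairs. This proves Theorem A.

In the corollary we have $V=E$. Then (H1) follows from the continuity of $S$, and (H2) is trivial. The set $\{0\}$ is detecting, since the initial value problem for \eqref{Ham} is uniquely solvable.\qed

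\subsection{Bounded Paths of Coefficients}
If $S$ is bounded on all of $X\times\R$ and uniformly continuous in $\lambda$, then the Fredholm property in the natural function spaces is the only thing to check.

\begin{lemma}\label{lem-crit}
Assume (H1). Suppose that the operators $\ell_\lambda:Z\to L^2(\R,V')$ are bounded, Fredholm and norm-continuous in $\lambda$. Then (H2) and (H3) hold.
\end{lemma}

\begin{proof}
Let $\Pi$ be the $H$-orthogonal projection onto the finite dimensional kernel of $\ell_\lambda$ in $Z$. Then $\ell_\lambda$ is bounded below on $Z\cap\ker\Pi$, and $\|\Pi u\|_Z\le c\|u\|_H$. Hence
\[\|u\|_Z\le c\,(\|\ell_\lambda u\|_{L^2(\R,V')}+\|u\|_H),\quad u\in Z,\]
which gives (H2). By continuity and compactness, $c$ can be chosen independent of $\lambda$. Applying this estimate to $\phi_nu$ shows that $\D(\A_\lambda)\subset Z$. A sequence as in Lemma \ref{lem-PS}(b) is therefore bounded in $Z$ and satisfies $\ell_{\lambda_*}u_n\to0$ in $L^2(\R,V')$. As $\ell_{\lambda_*}$ is Fredholm, it has a convergent subsequence. Now (H3) follows from Lemmas \ref{lem-PS} and \ref{lem-H3}.
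\end{proof}
\noindent
Under the assumptions of Theorem A in \cite{W18}, the operators $\ell_\lambda:H^1(\R,E)\to L^2(\R,E)$ are a norm-continuous path of Fredholm operators, as is shown there by means of \cite{AM}. So Lemma \ref{lem-crit} applies. The spaces $E^{u}_\lambda$ and $E^{s}_\lambda$ are defined in \cite{W18} by decay instead of square integrability. For $V=E$ and bounded $S$, this makes no difference under (H3). Indeed, a square integrable solution on a half-line lies in $H^1$ and so tends to $0$. Conversely, let $u$ be a bounded solution on $[0,\infty)$. Take cut-offs $\psi_k$ supported in $[T,k+1]$, with $\psi_k=1$ on $[T+1,k]$ and $|\psi_k'|\le2$. Then $\|\psi_ku\|\le c\|\psi_k'u\|$ is bounded in $k$, so $u$ is square integrable. The other half-line is treated in the same way.

\appendix
\section*{Appendix}

\section{Examples}

\begin{lemma}\label{lem-Q}
Assume (H1), and let $V\subset E$ be compact. Let $Q$ be a bounded operator on $V$ such that $\omega(x,Qy)$ is symmetric and
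\[\langle S_\lambda(t)x,Qx\rangle\ge\alpha\|x\|_V^2-\beta(t)\|x\|_E^2,\quad x\in V,\]
where $\alpha>0$ and $\beta$ is bounded with compact support. Then (H2) and (H3) hold.
\end{lemma}

\begin{proof}
For compactly supported $u\in Z$ we have $\int\langle Ju',Qu\rangle\,dt=0$. This is clear for smooth $u$ and follows in general by mollification. Therefore
\[\alpha\|u\|^2_{L^2(\R,V)}\le\|Q\|\,\|\ell_\lambda u\|_{L^2(\R,V')}\|u\|_{L^2(\R,V)}+\int_\R\beta\,\|u\|_E^2\,dt.\]
This gives (H2). Applied to $\phi_nu$, it also gives the estimate in (H3). Now let $\|u_n\|=1$ and $\A_\lambda u_n\to0$. For fixed $k$, the sequence $\phi_ku_n$ is bounded in $Z$, so it is relatively compact in $H$ by the Aubin--Lions lemma. By \eqref{tail}, $(u_n)$ has a convergent subsequence. Hence $\A_\lambda$ is Fredholm by Weyl's criterion.
\end{proof}
\noindent
Let $\Omega\subset\R^d$ be bounded and open, and let $A_\lambda(t)=-\Div(a_\lambda(t,\cdot)\nabla)+c_\lambda(t,\cdot)$ with Dirichlet conditions and uniformly elliptic $a_\lambda$. In (a) and (b), all coefficients are bounded and measurable. They are continuous in $\lambda$ in the supremum norm on each set $[-T,T]\times\Omega$, and $c_\lambda\ge0$ for large $|t|$, uniformly in $\lambda$.
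\begin{enumerate}
\item[(a)] Consider the diffusion system
\[x'+A_\lambda x+b^1_\lambda y=0,\qquad -y'+A_\lambda^Ty+b^2_\lambda x=0,\]
where the functions $b^j_\lambda$ vanish outside a fixed bounded time interval. It is of the form \eqref{Ham} with $E=L^2(\Omega)^2$, $V=H^1_0(\Omega)^2$ and $J(x,y)=(-y,x)$. Lemma \ref{lem-Q} applies with $Q(x,y)=(y,x)$.
\item[(b)] For symmetric $a_\lambda$, consider the elliptic equation $q''=A_\lambda(t)q$ on $\R\times\Omega$. Let $D$ be the square root of the Dirichlet Laplacian, and put
\[E=\D(D^{1/2})\times\D(D^{1/2})',\qquad V=H^1_0(\Omega)\times L^2(\Omega),\qquad J(q,p)=(-D^{-1}p,Dq).\]
The equation is \eqref{Ham} for the quadratic form $\|p\|^2_{L^2}-\langle A_\lambda(t)q,q\rangle_{L^2}$, with $p=-q'$. Lemma \ref{lem-Q} applies with $Q(q,p)=(-q,p)$.
\item[(c)] Let $V=E=\R^2$ with $J$ and $Q$ as in (a). Let $S_\lambda(t)$ be $(2+\sin((1+\lambda)t))Q$ plus any continuous symmetric family with compact support in $t$. Lemma \ref{lem-Q} applies. By the resolvent identity, gap-continuity of $\A$ would make $S_\lambda:H^1\to H^{-1}$ norm-continuous in $\lambda$. This fails at every $\lambda$.
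\item[(d)] Let $D$ be an unbounded selfadjoint operator commuting with $J$, as for Schr\"odinger equations, and let $S$ satisfy (H1) with $V=E$. The unitary substitution $u=e^{tJD}w$ turns $Ju'+Du+S_\lambda(t)u=0$ into a system that satisfies (H1) and (H2) with $V=E$. Here it matters that (H1) requires no continuity in $t$.
\end{enumerate}

\section{On the Assumptions of Theorem A}

\subsection{Detecting Sets}

\begin{prop}\label{prop-nec}
Let a single system with operator $\A_*$ satisfy (H1)--(H3), and suppose that $\tau$ is not detecting for it. Then for small $\varepsilon>0$ the formula $\sfl(\A)=\Mas(L(\tau),\Delta)$ fails for the path $\A_\lambda=\A_*+\lambda$, $|\lambda|\le\varepsilon$.
\end{prop}

\begin{proof}
If $\sigma(\A_*)\cap[-\varepsilon,\varepsilon]=\{0\}$, then $\sfl(\A)=\dim\ker\A_*$. The space $L_\lambda(\tau)\cap\Delta$ is the image of $\ker\A_\lambda$ under evaluation at $\tau$. So it is trivial for $\lambda\ne0$, and its dimension is less than $\dim\ker\A_*$ for $\lambda=0$. If the Maslov index is defined at all, then it is smaller than $\sfl(\A)$ by (M2).
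\end{proof}
\noindent
This situation does occur. The following construction is in the spirit of the counterexamples to unique continuation by Pli\'s \cite{Plis} and Miller \cite{Mil}.

\begin{prop}
There is a system satisfying (H1)--(H3), with $S$ norm-continuous in $t$ and constant outside a bounded interval, that has a non-trivial solution with compact support. Consequently, \eqref{formula} is false for unbounded coefficients in general.
\end{prop}

\begin{proof}
Let $a(s)=s^3+\sgn(s)$, $E_0=L^2(\R,ds)$ and $V_0=L^2(\R,|a|\,ds)$, so that $V_0'=L^2(\R,|a|^{-1}ds)$. Take $0\ne\eta\in C_c^\infty((-1,1))$. For $|t|<\frac\pi2$ we put
\[r=\tan t,\qquad\rho=\sqrt{1+r^2}\,e^{-r^2/2},\qquad x(t)=\rho\,\eta(\cdot-r),\]
and we set $x(t)=0$ otherwise. Then $x\in C^1(\R,V_0)$. Since $\rho'=-r^3\rho$,
\[f(t):=x'(t)+ax(t)=\rho\left((a-r^3)\,\eta(\cdot-r)-(1+r^2)\,\eta'(\cdot-r)\right).\]
For $|s-r|\le1$ we have $|a(s)-r^3|\le c(1+r^2)$, and $|a(s)|$ is comparable to $1+|r|^3$. Therefore
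\[\frac{\|f(t)\|_{V_0'}}{\|x(t)\|_{V_0}}\le c\,\frac{1+r^2}{1+|r|^3}\to0\quad\text{as }|t|\to\tfrac\pi2.\]
So $K(t)=-\|x(t)\|_{V_0}^{-2}\langle\cdot,x(t)\rangle_{V_0}f(t)$ extends by zero to a norm-continuous family of operators $V_0\to V_0'$ of rank at most one. With $A(t)=a+K(t)$ we have $x'+Ax=0$.

Put $E=E_0^2$, $V=V_0^2$, $J(x,y)=(-y,x)$ and $S(t)(x,y)=(A(t)^Ty,A(t)x)$. Then $(x,0)$ is a compactly supported solution. If we replace $K$ by $0$, the operator $\ell:Z\to L^2(\R,V')$ is invertible. This follows by Fourier transform in $t$, because $|i\xi\pm a|\ge\max\{|\xi|,|a|\}$. The contribution of $K$ to $S$ is a uniform limit of finite sums of terms $\psi(t)\langle\cdot,e\rangle g$ with $\psi\in C_c(\R)$, $e\in V$ and $g\in V'$. Each such term is compact from $Z$ to $L^2(\R,V')$, as $u\mapsto\langle u(\cdot),e\rangle$ is bounded from $Z$ to $H^1(\R)$. Hence $\ell$ is Fredholm, and Lemma \ref{lem-crit} applies. After a translation in time the solution vanishes at $0$, and Proposition \ref{prop-nec} gives the last claim.
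\end{proof}

\subsection{The Assumptions (H2) and (H3)}
In both examples $J(x,y)=(-y,x)$. First, let $E=l^2\times l^2$, $D=\operatorname{diag}(1,2,\dots)$, $V=\D(D)^2$ and $S(x,y)=(D^2x,-y)$. On the $n$-th pair of coordinates, $i\xi J+S$ has the eigenvalues
\[\tfrac12(n^2-1)\pm\left(\tfrac14(n^2+1)^2+\xi^2\right)^{1/2},\]
which lie outside $(-1,1)$. So the closure of $\A$ is selfadjoint and invertible. However, square integrable solutions on half-lines satisfy $y=\pm Dx$. Hence $E^u(0)+E^s(0)\subset\D(D)\times l^2$ has infinite codimension. Thus (H2) cannot be deleted.

Second, let $V=E=\R^2$ and $S_\lambda(t)(x,y)=\tanh(1-\lambda t)\,(y,x)$ for $\lambda\in I$. Each system is asymptotically hyperbolic, so each $\A_\lambda$ is Fredholm. But $E^s_0(0)=\R\times\{0\}$, whereas $E^s_\lambda(0)=\{0\}\times\R$ for $\lambda>0$. Thus the Fredholm property of the single operators cannot replace (H3).

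\end{document}
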